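\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{The parabolic Anderson model in a conservative\\ dynamic random environment: anomalous fluctuations\\ around the quenched Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial u/\partial t=\kappa\Delta u+\gamma\eta u$ on $\Z^d$, where the catalyst $\eta$ is the simple symmetric exclusion process in equilibrium. It is known that $\log u(0,t)=\lambda_0t+o(t)$, with $\lambda_0$ the \emph{quenched Lyapunov exponent}. Our subject is the error term.

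For all $\kappa,\gamma>0$ and all densities we prove the following. (1) The error is at most $t^{3/4+o(1)}$ in $d=1$ and $t^{1/2+o(1)}$ in $d\geq2$. (2) The \emph{fluctuation exponent}, defined through exponential tails, lies in $[\frac23,\frac34]$ in $d=1$ and in $[\frac13,\frac12]$ in $d=2$. In $d=1$, moreover, the variance is at least of order $t$, and the mean lags behind $\lambda_0t$ by at least a multiple of $\sqrt{t\log t}$. Hence the one-dimensional model is not in the KPZ universality class. (3) Upper large deviations have speed $\sqrt t$, $t/\log t$ and $t$ in $d=1$, $d=2$ and $d\geq3$, and in $d=1,2$ we find the exact exponent of the moderate deviations on a polynomial range. (4) The \emph{annealed Lyapunov exponent} $\lambda_p$ exists for every real $p>0$, and tends to $\lambda_0$ as $p\downarrow0$ if and only if $d\geq3$. This settles, for the exclusion process, a question of Erhard, den Hollander and Maillard.
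\end{abstract}

\section{Introduction and main results}
\label{S1}

The model is introduced in Section~\ref{S1.1}. Section~\ref{S1.2} lists the questions we address together with earlier work, Section~\ref{S1.3} states the theorems, and Section~\ref{S1.4} explains the mechanism behind them and what remains open.

\subsection{The parabolic Anderson model with exclusion catalyst}
\label{S1.1}

Let $\eta=(\eta_t)$ be the simple symmetric exclusion process on $\Z^d$: the two endpoints of each nearest-neighbor edge exchange their contents at rate $1$. We write $\P_\varrho$ for its law when started from the Bernoulli product measure $\nu_\varrho$, and $\P_\zeta$ when started from a configuration $\zeta$. Fix $\rho\in(0,1)$ and $\kappa,\gamma\in(0,\infty)$, put $\P=\P_\rho$, and consider
\begin{equation}
\label{pam}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\gamma\eta_t(x)u(x,t),\qquad u(x,0)=u_0(x),
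\end{equation}
with $\Delta$ the discrete Laplacian. We always take the Feynman-Kac solution, and assume that
\[
u_0\text{ is non-negative, bounded and not identically zero.}
\]
The solution is the mean number, given $\eta$, of reactant particles that jump at rate $2d\kappa$ and split at rate $\gamma$ while they sit on a catalyst particle.

We write $F_t$ for $\log u(0,t)$ when $u_0=\delta_0$. G\"artner, den Hollander and Maillard~\cite{GdHM11} proved that $F_t/t$ converges, a.s.\ and in mean, to a constant $\lambda_0$.

\subsection{Main targets and related literature}
\label{S1.2}

Erhard, den Hollander and Maillard~\cite{EdHM14,EdHM15} developed the first-order theory of $\lambda_0$ for general environments: finiteness, the role of $u_0$, and the limits $\kappa\downarrow0$ and $\kappa\to\infty$. We go to second order.

\medskip\noindent
$\bullet$ {\bf Rate of convergence.} For directed polymers in an i.i.d.\ environment, the error in the law of large numbers is $o(\sqrt t)$ (Alexander and Zygouras~\cite{AZ13}). Such bounds rest on independence in time. The exclusion process conserves particles and its correlations decay only like $t^{-d/2}$, and we know of no earlier rate in this setting. Theorem~\ref{rate} gives one.

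\medskip\noindent
$\bullet$ {\bf Fluctuation exponent.} Equation \eqref{pam} is a lattice version of the Cole-Hopf transformed KPZ equation. For short-range noise the predicted fluctuation exponent is $\frac13$ in $d=1$, which is a theorem for one-sided jumps and white noise \cite{SV10}, and is about $0.24$ in $d=2$ according to simulations \cite{PP15}. Exponents below $\frac12$ were recently established for rotationally invariant first-passage percolation \cite{BSS26,AB26}. For a polymer among moving particles, a scaling limit is known when the coupling vanishes with the time horizon \cite{SSSX21}. We show that at any fixed coupling the conservation law forces much larger fluctuations (Theorems~\ref{exponent}--\ref{typical}).

\medskip\noindent
$\bullet$ {\bf Upper deviations.} For white noise these were studied in \cite{CGM10}. For exclusion with $\kappa=0$, $F_t$ is a multiple of the occupation time of the origin, whose fluctuations and large deviations are classical \cite{K87,A85,L92}. For $\kappa>0$ the reactant chooses its path with full knowledge of $\eta$, and the typical growth rate $\lambda_0$ is not explicit. Theorem~\ref{deviations} covers every level between $\lambda_0$ and $\gamma$.

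\medskip\noindent
$\bullet$ {\bf Small moments.} The annealed Lyapunov exponents
\begin{equation}
\label{ann}
\lambda_p=\lim_{t\to\infty}\frac1{pt}\log\E\big([u(0,t)]^p\big)
\end{equation}
were analyzed for integer $p$ in \cite{GdHM07}, where it was found that $\lambda_p=\gamma$ in $d=1,2$. It is asked in \cite[Section 1.5]{GdHM11}, and expected in \cite[Section 1.2]{EdHM14}, that $\lambda_p$ exists for all real $p>0$ and converges to $\lambda_0$ as $p\downarrow0$. For white noise this is known \cite{CMS02}. Theorem~\ref{moments} gives the answer for exclusion.

\subsection{Main results}
\label{S1.3}

\subsubsection{Definitions}

Let $Y$ be the random walk with generator $\Delta$, let $q_t$ be its transition kernel, and put
\[
G_t=\int_0^tq_s(0)\,ds\asymp
\begin{cases}\sqrt t,&d=1,\\ \log t,&d=2,\\ 1,&d\geq3,\end{cases}
\qquad
\bar\chi=\begin{cases}3/4,&d=1,\\ 1/2,&d\geq2.\end{cases}
\]
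For a random variable $V$, let $\|V\|_{\psi_\alpha}=\inf\{m>0\colon\E\exp[(|V|/m)^\alpha]\leq2\}$.

\begin{definition}{\rm\bf[Fluctuation exponent]}
For $\alpha\in(0,1]$,
\[
\chi_\alpha=\inf\Big\{a\geq0\colon\ \sup_{t\geq2}\,t^{-a}\,\|F_t-\E F_t\|_{\psi_\alpha}<\infty\Big\}.
\]
\end{definition}

\noindent
The exponent $\chi_1$ is the analogue of the upper fluctuation exponent of Chatterjee~\cite{C13}. Smaller $\alpha$ allows for stretched exponential tails.

\subsubsection{Theorems: Fluctuations}

\begin{theorem}{\rm\bf[Rate of convergence]}
\label{rate}
For every $a>\bar\chi$,
\[
\sup_{t\geq2}\,t^{-a}\,\|\log u(0,t)-\lambda_0t\|_{\psi_1}<\infty,
\]
and $\log u(0,t)=\lambda_0t+o(t^a)$ almost surely.
\end{theorem}

\begin{theorem}{\rm\bf[Anomalous exponent]}
\label{exponent}
For every $\alpha\in(0,1]$,
\[
1-\frac d{2+\alpha}\leq\chi_\alpha\leq\bar\chi.
\]
In particular, $\frac23\leq\chi_1\leq\frac34$ in $d=1$, and $\frac13\leq\chi_1\leq\frac12$ in $d=2$. In $d=1$ we have $\chi_\alpha>\frac12$ for every $\alpha$.
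\end{theorem}

\begin{theorem}{\rm\bf[Variance and mean]}
\label{typical}
Let $d=1$. There is a $c>0$ such that, for all large $t$,
\[
\Var(F_t)\geq ct,\qquad \lambda_0t-\E F_t\geq c\sqrt{t\log t}.
\]
\end{theorem}

\subsubsection{Theorems: Deviations and moments}

\begin{theorem}{\rm\bf[Upper deviations]}
\label{deviations}
We have $\lambda_0<\gamma$, and as $t\to\infty$:\\
{\rm(1)} For every $v\in(\lambda_0,\gamma)$, $-\log\P(\log u(0,t)\geq vt)\asymp t/G_t$.\\
{\rm(2)} For $d=1,2$ and every $\beta\in(1-\frac d8,1)$,
\[
-\log\P\big(\log u(0,t)\geq\lambda_0t+t^\beta\big)=t^{2\beta-2\bar\chi+o(1)}.
\]
\end{theorem}

\noindent
Thus, on the range in (2), the upper tail is Gaussian at scale exactly $t^{\bar\chi+o(1)}$.

\begin{theorem}{\rm\bf[Small moments]}
\label{moments}
The limit \eqref{ann} exists for every real $p>0$ and does not depend on $u_0$. If $d=1,2$, then $\lambda_p=\gamma>\lambda_0$ for all $p>0$. If $d\geq3$, then for every $\delta>0$ there is a $C$ such that
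\[
0\leq\lambda_p-\lambda_0\leq Cp^{1-\delta},\qquad p\in(0,1].
\]
\end{theorem}

\begin{corollary}{\rm\bf[Extinction time]}
\label{extinction}
Start with one reactant particle, and let reactant particles die at rate $\mu\in(\lambda_0,\gamma)$. The probability, averaged over $\eta$, that the population is alive at time $t$ lies between $e^{-Ct/G_t}$ and $e^{-ct/G_t}$ for large $t$.
\end{corollary}

\subsection{Discussion and a conjecture}
\label{S1.4}

The lower bound in Theorem~\ref{exponent} comes from a feedback. Call a box of side $t$ with density $\rho+\eps$ a \emph{well}. It has probability about $\exp(-\eps^2t^d)$ and persists for a time $t^2$. If fluctuations are of order $t^\chi$, then the reactant can stay inside the well at a loss of only $t^{\chi-1}$ per unit time. So the smaller the fluctuations at time $t$, the shallower the wells that pay off, and the heavier the tail at time $t^2$. Comparing the two times gives the bound. No information on the curvature of the shape function is needed.

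We have not determined $\chi_\alpha$. Note also that the value $\frac23$ is proved for the exponent with exponential tails. For the variance we only have Theorem~\ref{typical}, which already excludes KPZ scaling.

\begin{conjecture}
In $d=1,2$, $\chi_\alpha=\bar\chi$ for all $\alpha\in(0,1]$.
\end{conjecture}

Several of our tools have known ancestors. Comparing exclusion processes at two nearby densities is an idea of Baldasso and Teixeira~\cite{BT18}, and multiscale analysis of a conservative catalyst goes back to Kesten and Sidoravicius~\cite{KS03}. The passage from concentration to a rate of convergence follows Alexander~\cite{A97}. We also use fractional moments as in Comets and Vargas~\cite{CV06} and a variance bound of the type of Wehr and Aizenman~\cite{WA90}. The wells are a form of the rare-stretch strategy of Giacomin and Toninelli~\cite{GT06}.

Sections~\ref{S2}--\ref{S3} collect tools. Theorem~\ref{rate} is proved in Section~\ref{S4}, Theorems~\ref{exponent}--\ref{typical} in Section~\ref{S5}, and the remaining results in Section~\ref{S6}.

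\section{Preparations}
\label{S2}

Section~\ref{S2.1} fixes notation and Section~\ref{S2.2} proves three short lemmas. Constants $c,C$ may depend on $d,\kappa,\gamma,\rho,u_0$ and on exponents that have been fixed, but never on time. We put $b=1-\bar\chi$ and $B_r=[-r,r]^d\cap\Z^d$, and write $\|\cdot\|$ for the $l_1$-norm.

\subsection{Notation and elementary facts}
\label{S2.1}

We construct $\eta$ by stirring: the contents of an edge are exchanged at the rings of a rate-$1$ Poisson clock. Each content is labeled by its initial site. Forwards and backwards in time, a label moves like $Y$. Hence two processes that use the same clocks, and initially agree on $x+B_r$, differ at $(x,s)$ with probability at most
\begin{equation}
\label{speed}
C\exp\big(-c\min\{r,r^2/s\}\big).
\end{equation}
Let $Q_sf=q_s*f$. Liggett's comparison with independent walks \cite[Proposition VIII.1.7]{L85} states that, for summable $f\geq0$,
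\begin{equation}
\label{liggett}
\E_\zeta\prod_x\big(1+f(x)\eta_s(x)\big)\leq\prod_x\big(1+Q_sf(x)\zeta(x)\big).
\end{equation}
(Apply that proposition to the positive definite function $\prod_i(1+f(x_i))$, and let the number of particles increase.)

Let $X$ be the walk with generator $\kappa\Delta$, with law $P_x$, and define
\[
Z_{s,t}(x,y)=E_x\Big(e^{\gamma\int_s^t\eta_r(X(r-s))\,dr}\,1\{X(t-s)=y\}\Big),\qquad
\bar Z_{s,t}(x)=\sum_yZ_{s,t}(x,y).
\]
These kernels compose by matrix multiplication. Moreover, $u(y,t)=\sum_xu_0(x)Z_{0,t}(x,y)$ and $F_t=\log Z_{0,t}(0,0)$. We use the following facts.

\medskip\noindent
(F1) $q_{\kappa t}(y-x)\leq Z_{0,t}(x,y)\leq e^{\gamma t}q_{\kappa t}(y-x)$. In particular, $Z_{0,t}(0,0)\geq e^{-2d\kappa t}$ and $\bar Z_{0,t}(0)\geq1$.

\medskip\noindent
(F2) Let $C_0=1+\gamma+2d\kappa e^2$. By the Chernoff bound for the Poisson distribution, paths with at least $r\geq C_0t$ jumps contribute a fraction at most $e^{-r}$ to $Z_{0,t}(0,0)$ and to $\bar Z_{0,t}(0)$. For $t\geq1$, discarding the paths with at least $C_0t$ jumps therefore lowers $F_t$ and $\log\bar Z_{0,t}(0)$ by at most $\log 2$.

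\medskip\noindent
(F3) $\E F_t$ is superadditive. Hence $A(t):=\lambda_0t-\E F_t\geq0$ and $A(t)=o(t)$.

\medskip\noindent
(F4) For $t\geq2$, $cZ_{1,t}(0,0)\leq u(0,t)\leq C\sum_xZ_{0,t}(x,0)$. By time reversal, the last sum has the law of $\bar Z_{0,t}(0)$.

\medskip
In the proof of Lemma~\ref{holes} we need the smoothed field
\[
\eta^R_s(x)=|B_R|^{-1}\sum_{y\in B_R}\eta_s(x+y),\qquad R\in\mathbb N_0.
\]
A superscript $R$ indicates that $\eta$ is replaced by $\eta^R$. Facts (F1)--(F3) are unaffected by this replacement.

\subsection{Three lemmas}
\label{S2.2}

Consider a functional $\Phi(\eta)=\log\int\exp\{\gamma\int_0^t\eta_s(X(s))\,ds\}\,\mathsf m(dX)$, with $\mathsf m$ a non-zero finite measure on paths. Let $\langle\cdot\rangle_\eta$ be the corresponding Gibbs average, and let
\[
H=\int_0^t\big[1-\eta_s(X(s))\big]\,ds
\]
be the time spent on holes. By Jensen's inequality,
\begin{equation}
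\label{jensen}
\Phi(\eta')-\Phi(\eta)\geq\gamma\Big\langle\int_0^t(\eta_s'-\eta_s)(X(s))\,ds\Big\rangle_\eta.
\end{equation}

\begin{lemma}
\label{response}
For $0<\varrho<\varrho'<1$,
\[
\gamma(\varrho'-\varrho)\,\E_\varrho\langle H\rangle\leq\E_{\varrho'}\Phi-\E_\varrho\Phi\leq\gamma t\,\frac{\varrho'-\varrho}{\varrho'}.
\]
The upper bound, and monotonicity in $\varrho$, also hold for $\eta^R$, and also when the environment is a concatenation of independent stationary pieces.
\end{lemma}

\begin{proof}
Use the same clocks at both densities, and couple the initial states site by site so that $\eta_0\leq\eta_0'$. Given the clocks and $\eta_0$, the mean of $\eta'-\eta$ is $\frac{\varrho'-\varrho}{1-\varrho}(1-\eta)$. Given the clocks and $\eta_0'$, it is $\frac{\varrho'-\varrho}{\varrho'}\eta'$. Insert the first identity into \eqref{jensen}, and the second into \eqref{jensen} with $\eta,\eta'$ interchanged. For a concatenation, couple each piece separately.
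\end{proof}

\begin{lemma}
\label{reflection}
For all $x\in\Z^d$, $r\in\mathbb R$ and $t,p>0$,
\[
\P\big(\log Z_{0,t}(0,x)\geq r\big)^2\leq\P(F_{2t}\geq2r),\qquad \big(\E Z_{0,t}(0,x)^p\big)^2\leq\E e^{pF_{2t}}.
\]
The same holds for $\eta^R$.
\end{lemma}

\begin{proof}
We have $e^{F_{2t}}\geq Z_{0,t}(0,x)Z_{t,2t}(x,0)$. Since $X$ and $\eta$ are reversible, the two factors are i.i.d.\ given $\eta_t$. Both claims follow from the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}
\label{lag}
Let $\alpha\in(0,1]$, $a\in[0,1)$, $M\geq1$ and $T\geq2$. If $\|F_t-\E F_t\|_{\psi_\alpha}\leq Mt^a$ for all $t\geq T$, then
\[
A(T)\leq CMT^a(\log T)^{1/\alpha}.
\]
The same holds for $\eta^R$, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
Let $2t\geq T$ and $B=B_{4C_0t}$. By (F2),
\[
F_{4t}\leq1+3\log|B|+\sum_{i=0}^3\max_{x,y\in B}\log Z_{it,(i+1)t}(x,y).
\]
By Lemma~\ref{reflection}, each $\log Z_{it,(i+1)t}(x,y)$ exceeds $\frac12\E F_{2t}+zM(2t)^a$ with probability at most $2e^{-z^\alpha/2}$. A union bound gives
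\[
\E F_{4t}\leq2\E F_{2t}+CMt^a(\log2t)^{1/\alpha}.
\]
Divide by $4t$ and sum over $2t=2^kT$, $k\geq0$.
\end{proof}

\section{Sprinkling}
\label{S3}

This section shows that an exclusion process is soon dominated by a slightly denser one. For cubes $\Lambda\subset\Z^d$ we write $\eta(\Lambda)=\sum_{x\in\Lambda}\eta(x)$.

\begin{lemma}
\label{sprinkle}
There are a constant $C_1=C_1(d)$ and a Markov coupling $(\eta,\eta')$, in which each component is an exclusion process with respect to the joint filtration, such that the following holds. Let $N\geq3$, $s\in(0,N]$ and $z\geq1$, and suppose that
\begin{equation}
\label{eps}
\eps:=C_1z(\log N)^2s^{-b}\leq1.
\end{equation}
Suppose also that the law of $(\eta_0,\eta_0')$ is translation invariant, and that
\begin{equation}
\label{cubes}
\P\big(\eta_r(\Lambda)>\eta_r'(\Lambda)\big)\leq2e^{-\eps^2|\Lambda|/16}\quad\text{for all $r\geq0$ and all cubes $\Lambda$.}
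\end{equation}
Then, with probability at least $1-N^{-10d}e^{-z}$, we have $\eta\leq\eta'$ on $B_{2N^2}\times[s,N]$.
\end{lemma}

\begin{proof}
There are three steps.

\step{1} Call a site positive if $\eta>\eta'$ there, and negative if $\eta<\eta'$. Give each edge a rate-$2$ clock, and toss a fair coin at each ring. If the edge joins a positive and a negative site, then heads exchanges its contents in $\eta$ only, and tails exchanges them in $\eta'$ only. Otherwise heads exchanges the contents in both processes, and tails does nothing.

In each component every edge is exchanged at rate $1$. Discrepancies are never created, and they follow the stirring given by the heads. Two opposite discrepancies annihilate at the first ring of an edge that joins them. Let $\phi(r)$ be the density of positive sites at time $r$, which is non-increasing.

\step{2} Fix $\ell\geq2$ and tile $\Z^d$ with cubes of side $\ell$. At time $r$, let $n_\pm$ be the numbers of positive and negative sites in a given cube, and form $\min(n_+,n_-)$ disjoint pairs of opposite sign. Call a pair successful if, when its two members follow the heads, a clock rings on an edge joining them before time $r+\ell^2$.

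Up to that ring, the difference of the two positions is a walk with generator $2\Delta$, and the ring corresponds to its jump to $0$. So a pair with initial difference $x$ is successful with probability at least
\[
\frac{\int_0^{\ell^2}q_{2v}(x)\,dv}{\int_0^{\ell^2}q_{2v}(0)\,dv}\geq\pi:=\frac{c\,\ell^{2-D}}{\log\ell},\qquad D=\max(d,2).
\]
At least one member of a successful pair has been annihilated by time $r+\ell^2$, and annihilation removes both signs at the same density. Therefore
\[
\phi(r)-\phi(r+\ell^2)\geq\frac\pi2\,\ell^{-d}\,\E\min(n_+,n_-)\geq\frac\pi2\Big(\phi(r)-2e^{-\eps^2\ell^d/16}\Big).
\]
The last inequality uses $\min(n_+,n_-)\geq n_+-\ell^d1\{n_+>n_-\}$ and \eqref{cubes}. Iteration gives
\begin{equation}
\label{phi}
\phi(s)\leq2e^{-\eps^2\ell^d/16}+2\exp\Big(-\frac{cs}{\ell^D\log\ell}\Big).
\end{equation}

\step{3} Put $L=\log N$ and $\ell=\lfloor(s/(C_2zL^2))^{1/D}\rfloor$, with $C_2\geq1$. If $C_1\geq2^DC_2$, then \eqref{eps} gives $2\leq\ell\leq N$. Since $d/D=2b\leq1$, we have
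\[
\frac s{\ell^D\log\ell}\geq C_2zL,\qquad\eps^2\ell^d\geq2^{-d}C_1^2zL^2/C_2.
\]
A positive site is present in $B_{2N^2}$ at some time in $[s,N]$ only if it is there at time $s$ or jumps in later. This has probability at most $|B_{2N^2}|(1+2dN)\phi(s)$. By \eqref{phi}, the claim follows when we choose first $C_2$ and then $C_1$ large.
\end{proof}

By Hoeffding's inequality, \eqref{cubes} holds whenever the marginals of $\eta_0$ and $\eta_0'$ are $\nu_\varrho$ and $\nu_{\varrho+\eps}$.

\section{Rate of convergence}
\label{S4}

Theorem~\ref{rate} is derived in Section~\ref{S4.1} from the following proposition, which is proved in Section~\ref{S4.2}.

\begin{proposition}
\label{conc}
Let $I\subset(0,1)$ be a compact interval and $a>\bar\chi$. There is an $M$ such that, under $\P_\varrho$,
\[
\|F^R_N-\E_\varrho F^R_N\|_{\psi_1}\leq MN^a\qquad\text{for all }\varrho\in I,\ N\geq2,\ 0\leq R\leq N^2.
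\]
\end{proposition}

\subsection{Proof of Theorem~\ref{rate}}
\label{S4.1}

Proposition~\ref{conc} and Lemma~\ref{lag} give
\begin{equation}
\label{Abound}
A(t)\leq Ct^a,\qquad t\geq2,\ a>\bar\chi.
\end{equation}
Together with (F4), this controls the lower tail of $\log u(0,t)-\lambda_0t$.

For the upper tail, (F2) gives $\bar Z_{0,t}(0)\leq2\sum_{x\in B_{C_0t}}Z_{0,t}(0,x)$. Apply Lemma~\ref{reflection}, Proposition~\ref{conc} with a slightly smaller $a$, (F3) and a union bound. Writing $\lambda_0(\varrho)$ for the exponent at density $\varrho$, we get, uniformly in $\varrho\in I$,
\begin{equation}
\label{uptail}
\P_\varrho\big(\log\bar Z_{0,t}(0)\geq\lambda_0(\varrho)t+Czt^a\big)\leq Ce^{-z},\qquad z\geq1,\ t\geq2.
\end{equation}
By (F4) this proves the first claim. The second follows from the Borel-Cantelli lemma along the integers, because $u(0,t+s)\geq e^{-2d\kappa s}u(0,t)$. \qed

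\subsection{Proof of Proposition~\ref{conc}}
\label{S4.2}

By (F1) we may take $N$ large. The proof is an induction over scales, in four steps.

\step{1} Fix an integer $J\geq2$, and put
\[
L=\log N,\qquad K=\lceil N^{1/J}\rceil,\qquad t_j=NK^{j-J},\quad0\leq j\leq J.
\]
Let $I_j$ be the closed $(J-j)\eps_0$-neighborhood of $I$, with $\eps_0>0$ so small that $I_0\subset(0,1)$. Let $\hat Z$ be the kernel for the field $\eta^R$ and the walk killed outside $B=B_{N^2}$. It depends on $\eta$ only through $B_{2N^2}$. Under $\P_\varrho$ define
\[
\mathcal M_{s,t}=\max_{x,y\in B}\big|\log\hat Z_{s,t}(x,y)-\E_\varrho\log\hat Z_{s,t}(x,y)\big|,\qquad
m_j=\sup_{\varrho\in I_j}\|\mathcal M_{0,t_j}\|_{\psi_1}.
\]
We will prove that
\begin{equation}
\label{rec}
m_j\leq CL^3\Big(\sqrt K\,m_{j-1}+Km_{j-2}+t_jt_{j-2}^{-b}\Big),\qquad2\leq j\leq J.
\end{equation}
This suffices. For $j=0,1$ we have $m_j\leq Ct_j\leq CKt_j^{\bar\chi}$, since $t_j\leq K$. Because $\bar\chi\geq\frac12$ and $b\leq\frac12$, induction in \eqref{rec} yields $m_j\leq(C'L^3)^{j+1}Kt_j^{\bar\chi}$. Thus $m_J\leq N^{\bar\chi+2/J}$ for large $N$. By (F2), $|F^R_N-\log\hat Z_{0,N}(0,0)|\leq1$, and $J$ is arbitrary.

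\step{2} Fix $j\geq2$, $\varrho\in I_j$ and $x,y\in B$. Put $\Phi=\log\hat Z_{0,t_j}(x,y)$, $\tau=t_{j-1}$ and $s=t_{j-2}$. A \emph{refreshed environment} of density $\varrho'$ consists of independent stationary pieces on the $K$ periods $[k\tau,(k+1)\tau)$. Let $\Phi_{\varrho'}$ be the mean of $\Phi$ in this environment. By Lemma~\ref{response},
\begin{equation}
\label{means}
|\Phi_{\varrho'}-\Phi_\varrho|\leq C|\varrho'-\varrho|\,t_j,\qquad\varrho'\in I_{j-1}.
\end{equation}
Replacing the kernel of the $k$-th period by the deterministic kernel $\exp(\E_{\varrho'}\log\hat Z_{0,\tau})$ changes $\Phi$ by at most $\mathcal M_{k\tau,(k+1)\tau}$. So the $k$-th martingale increment of $\Phi$ is bounded by this variable plus its mean, and this variable is independent of the earlier periods. Bernstein's inequality for martingales gives, in the refreshed environment,
\begin{equation}
\label{mart}
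\|\Phi-\Phi_{\varrho'}\|_{\psi_1}\leq C\sqrt K\,m_{j-1},\qquad\varrho'\in I_{j-1}.
\end{equation}

\step{3} Let $z\geq1$, let $\eps$ be as in \eqref{eps}, and suppose that $\eps\leq\eps_0$. At each time $k\tau$, start a process $\eta^+$ from an independent sample of $\nu_{\varrho+\eps}$, and couple it to $\eta$ during that period by Lemma~\ref{sprinkle}. Given the past, each piece of $\eta^+$ is a stationary exclusion process. So $\eta^+$ is a refreshed environment of density $\varrho+\eps\in I_{j-1}$.

With probability at least $1-e^{-z}$, we have $\eta\leq\eta^+$ on $B_{2N^2}\times[k\tau+s,(k+1)\tau)$ for every $k$. On these time intervals the kernels are then ordered.

On $[k\tau,k\tau+s]$ we compare the kernels through their means. Let $\mathcal M_k$ and $\mathcal M_k^+$ be the variable $\mathcal M_{k\tau,k\tau+s}$ for $\eta$ and $\eta^+$. Since the mean increases with the density, we have, entry by entry,
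\[
\log\hat Z[\eta]\leq\E_\varrho\log\hat Z+\mathcal M_k\leq\E_{\varrho+\eps}\log\hat Z+\mathcal M_k\leq\log\hat Z[\eta^+]+\mathcal M_k+\mathcal M_k^+.
\]
Multiplying the kernels gives $\Phi(\eta)\leq\Phi(\eta^+)+\sum_k(\mathcal M_k+\mathcal M_k^+)$. The last sum has $\psi_1$-norm at most $2Km_{j-2}$. With \eqref{means}--\eqref{mart} we obtain
\begin{equation}
\label{onesided}
\P_\varrho\Big(\Phi-\Phi_\varrho>Cz\big[\sqrt K\,m_{j-1}+Km_{j-2}+L^2t_js^{-b}\big]\Big)\leq Ce^{-z}.
\end{equation}

\step{4} Coupling to density $\varrho-\eps$ instead gives \eqref{onesided} for $\Phi_\varrho-\Phi$. If $\eps>\eps_0$, both bounds are trivial, because $|\Phi-\Phi_\varrho|\leq\gamma t_j\leq C\eps t_j$. Hence the $\psi_1$-norm of $\Phi-\Phi_\varrho$, and therefore that of $\Phi-\E_\varrho\Phi$, is at most a constant times the bracket in \eqref{onesided}. The maximum over $x,y\in B$ costs a factor $CL$. This proves \eqref{rec}. \qed

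\section{Anomalous fluctuations}
\label{S5}

Section~\ref{S5.1} states two lemmas. They are used in Sections~\ref{S5.2}--\ref{S5.3} to prove Theorems~\ref{exponent}--\ref{typical}, and are proved in Section~\ref{S5.4}. Throughout, $\langle\cdot\rangle$ is the Gibbs average associated with $F_t$.

\subsection{Two lemmas}
\label{S5.1}

The first lemma says that the reactant cannot avoid holes. By Lemma~\ref{response}, it therefore gains linearly from an increase in the density.

\begin{lemma}
\label{holes}
There is a $c_0>0$ such that $\E\langle H\rangle\geq c_0t$ for all large $t$. Moreover, $\lambda_0<\gamma$.
\end{lemma}

The second lemma quantifies the gain from a well. Fix $\delta\in(0,\frac12)$, and for large $T$ put
\[
t=T^{1/2+\delta},\qquad W_x=x+B_{2C_0t}.
\]
For $\eps\in(0,1-\rho)$, let $\P^{x,\eps}$ be the law of the exclusion process started from the product measure with density $\rho+\eps$ in $W_x$ and $\rho$ elsewhere. Its density $\mathcal L_x$ with respect to $\P$ depends only on $\eta_0$ in $W_x$, and
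\begin{equation}
\label{L2}
\E\mathcal L_x^2=\Big(1+\frac{\eps^2}{\rho(1-\rho)}\Big)^{|W_x|}\leq\exp(C\eps^2t^d).
\end{equation}

\begin{lemma}
\label{well}
For large $T$, all $\|x\|\leq T/2$ and all $\eps\in(0,1-\rho)$,
\[
\E^{x,\eps}F_T\geq\lambda_0T+c\eps T-\frac Tt\big(A(t)+2\big)-C(\|x\|+t).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{exponent}}
\label{S5.2}

The upper bound follows from Proposition~\ref{conc}. For the lower bound, take $a\in(\chi_\alpha,1)$ and $0<\delta<\min\{a/4,1-a\}$. Apply Lemma~\ref{well} with $x=0$ and $\eps=t^{a-1+\delta}$.

By Lemma~\ref{lag}, $A(t)+2=o(\eps t)$. Since $T\geq t^{2-4\delta}$, we also have $t=o(\eps T)$. As $\E F_T\leq\lambda_0T$, it follows that for large $T$
\begin{equation}
\label{gain}
\E^{0,\eps}F_T-\E F_T\geq c\eps T.
\end{equation}
On the other hand, $V=T^{-a}|F_T-\E F_T|$ has bounded $\psi_\alpha$-norm. So for every $y\geq0$,
\[
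\E(\mathcal L_0V)\leq y+\|\mathcal L_0\|_2\,\|V\|_4\,\P(V>y)^{1/4}\leq y+C\exp\big(C\eps^2t^d-cy^\alpha\big).
\]
Choose $y^\alpha$ to be a large multiple of $1+\eps^2t^d$. Comparison with \eqref{gain} gives
\[
\eps T\leq CT^a(1+\eps^2t^d)^{1/\alpha}.
\]
Take logarithms, divide by $\log t$, and let first $T\to\infty$ and then $\delta\downarrow0$. We find
\[
1-a\leq\frac1\alpha\max\{0,\,d-2(1-a)\}.
\]
Since $a<1$, this forces $(2+\alpha)(1-a)\leq d$. Let $a\downarrow\chi_\alpha$. \qed

\subsection{Proof of Theorem~\ref{typical}}
\label{S5.3}

\step{1} We begin with the variance. Let $H_x$ be the part of $H$ spent on the label $x$. Apply \eqref{jensen} to the operation of filling site $x$ at time $0$, with the clocks fixed. This gives
\[
\operatorname{Cov}(F_t,\eta_0(x))\geq\rho\gamma\,\E\langle H_x\rangle.
\]
By (F2) and \eqref{speed}, $\sum_{\|x\|>2C_0t}\E\langle H_x\rangle\leq1$ for large $t$. The variables $\eta_0(x)$ are independent, so Bessel's inequality, the Cauchy-Schwarz inequality and Lemma~\ref{holes} yield
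\[
\Var(F_t)\geq c\sum_{\|x\|\leq2C_0t}\big(\E\langle H_x\rangle\big)^2\geq\frac{c\,(c_0t-1)^2}{t}.
\]

\step{2} For the mean, we let the reactant choose among many wells. Take $\delta=1/100$, so that $t=T^{0.51}$. Take $k=\lfloor T^{1/8}\rfloor$ disjoint wells $W_{x_1},\dots,W_{x_k}$ with $\|x_i\|\leq Ckt$. Let $\eps=c_1\sqrt{(\log t)/t}$, with $c_1$ so small that \eqref{L2} is at most $T^{1/40}$.

The $\mathcal L_{x_i}$ are independent with mean $1$, so their average $\bar{\mathcal L}$ has variance at most $2T^{-1/10}$. By Proposition~\ref{conc}, $\Var(F_T)\leq CT^{1.52}$. Hence
\[
\E(\bar{\mathcal L}F_T)\leq\E F_T+CT^{-0.05}T^{0.76}\leq\lambda_0T+CT^{0.71}.
\]
Lemma~\ref{well}, averaged over $i$, now gives
\[
c\eps T-\frac Tt\big(A(t)+2\big)\leq CT^{0.71}.
\]
Since $\eps T\geq cT^{0.745}$, we conclude that $A(t)\geq c\eps t\geq c\sqrt{t\log t}$ for all large $t$. \qed

\subsection{Proof of Lemmas~\ref{holes}--\ref{well}}
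\label{S5.4}

\begin{proof}[Proof of Lemma~\ref{holes}]
We first show that holes are often near the path, and then that the path visits them.

\step{1} Put $\gamma'=4\gamma/(1-\rho)$. Let $\tilde F_t$ and $\tilde\lambda$ be the analogues of $F_t$ and $\lambda_0$ for the potential $\gamma'\eta^R$, where $R=T^2$ and $T$ is an integer. Proposition~\ref{conc} applies to all $N\geq T$. So Lemma~\ref{lag} gives $\tilde\lambda\leq\E\tilde F_T/T+o(1)$ as $T\to\infty$.

For $\|x\|\leq CT$ we have $\eta^R_s(x)\leq\eta^R_s(0)+C'T/R$. Hence (F2) gives $\E\tilde F_T/T\leq\gamma'\rho+o(1)$. Fix $T$, and with it $R$, such that $\tilde\lambda\leq\gamma'\rho+\gamma$.

The Gibbs measure has density at most $e^{\gamma t}$ with respect to the random walk bridge. By Jensen's inequality,
\[
\gamma'\Big\langle\int_0^t\eta_s^R(X(s))\,ds\Big\rangle\leq\gamma t+\tilde F_t-\log q_{\kappa t}(0).
\]
Taking expectations and using $\E\tilde F_t\leq\tilde\lambda t$, we find for large $t$
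\begin{equation}
\label{near}
\E\Big\langle\int_0^t\big[1-\eta_s^R(X(s))\big]\,ds\Big\rangle\geq\frac{1-\rho}3\,t.
\end{equation}

\step{2} For $s\in[1,t-1]$, let $\mathcal E_s$ be the event that $X$ jumps at most $R'$ times in $[s-1,s+1]$. Given $X(s-1)=x$ and $X(s+1)=y$, the Gibbs probability that $X(s)=w$ is at least $e^{-2\gamma}q_\kappa(w-x)q_\kappa(y-w)$. This is at least some $c(R,R')>0$ when $\|x-y\|\leq R'$ and $w\in x+B_{R+R'}$.

On $\mathcal E_s\cap\{\eta^R_s(X(s))<1\}$, the box $X(s-1)+B_{R+R'}$ contains a hole at time $s$. Therefore
\[
\big\langle1-\eta_s(X(s))\big\rangle\geq c(R,R')\Big(\big\langle1-\eta^R_s(X(s))\big\rangle-\langle1_{\mathcal E_s^c}\rangle\Big).
\]
By (F2) the Gibbs mean of the number of jumps is at most $Ct$, so $\int_1^{t-1}\langle1_{\mathcal E_s^c}\rangle\,ds\leq Ct/R'$. Choose $R'$ large and use \eqref{near} to get the first claim.

Finally, \eqref{jensen} with $\eta'\equiv0$ gives $F_t\leq\gamma(t-\langle H\rangle)$. Hence $\lambda_0\leq\gamma(1-c_0)$.
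\end{proof}

\begin{proof}[Proof of Lemma~\ref{well}]
We keep only the following paths. They walk to $x$ in time $\|x\|$. They then make $n=\lfloor(T-2\|x\|)/t\rfloor$ consecutive loops at $x$, each of duration $t$ and with fewer than $C_0t$ jumps. They then wait for a time less than $t$, and walk back in time $\|x\|$. This gives
\[
F_T\geq\sum_{k=1}^n\hat F_k-C(\|x\|+t),
\]
where $\hat F_k$ is the logarithm of the total weight of the $k$-th loop.

The variable $\hat F_k$ depends only on $\eta$ in $x+B_{C_0t}$. Couple $\P^{x,\eps}$ and $\P_{\rho+\eps}$ with the same clocks and the same initial state in $W_x$. Since $t^2/T=T^{2\delta}$, \eqref{speed} shows that the two means of $\hat F_k$ differ by at most $Ct^{d+1}\exp(-cT^{\delta})\leq1$. By (F2) and Lemmas~\ref{response} and~\ref{holes},
\[
\E^{x,\eps}\hat F_k\geq\E_{\rho+\eps}F_t-2\geq\lambda_0t-A(t)+\gamma c_0\eps t-2.
\]
Sum over $k$, and use $T-2\|x\|-t\leq nt\leq T$.
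\end{proof}

\section{Deviations and small moments}
\label{S6}

The upper bounds in Theorems~\ref{deviations}--\ref{moments} all come from one estimate.

\begin{proposition}
\label{mom}
For every $\delta>0$ there is a $C$ such that, for all $t\geq2$ and $p\in(0,1]$,
\[
\log\E\big(\bar Z_{0,t}(0)^p\big)\leq p\lambda_0t+C\big(\log t+p^{1/\bar\chi-\delta}\,t+p^2tG_t\big).
\]
\end{proposition}

\noindent
Section~\ref{S6.1} draws the consequences. Section~\ref{S6.2} reduces the proposition to two lemmas, which are proved in Section~\ref{S6.3}.

\subsection{Proof of Theorems~\ref{deviations}--\ref{moments} and Corollary~\ref{extinction}}
\label{S6.1}

\begin{proof}[Proof of Theorem~\ref{deviations}]
The inequality $\lambda_0<\gamma$ is part of Lemma~\ref{holes}.

\step{1} We first bound the probabilities from above. By (F4), Proposition~\ref{mom} and Markov's inequality,
\[
\log\P\big(\log u(0,t)\geq\lambda_0t+y\big)\leq-py+C\big(\log t+p^{1/\bar\chi-\delta}t+p^2tG_t\big).
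\]
For (1), take $y=(v-\lambda_0)t$ and $p=c/G_t$ with $c$ small. Since $1/\bar\chi>1$, the right-hand side is at most $-py/2$ for large $t$.

For (2), take $y=t^\beta$ and $p=t^{\beta-2\bar\chi-\delta'}$, with $\delta'>0$ small and $\delta$ much smaller. Here $tG_t=t^{2\bar\chi+o(1)}$, so $p^2tG_t=o(py)$. Also $p^{1/\bar\chi}t/(py)$ is a power of $t$ with exponent
\[
(2\bar\chi-1)(1-\beta/\bar\chi)-\delta'b/\bar\chi,
\]
which is negative because $\beta>\bar\chi\geq\frac12$. So the right-hand side is $-(1+o(1))\,t^{2\beta-2\bar\chi-\delta'}$.

\step{2} By (F4), it suffices to prove the lower bounds for $F_t$, at a slightly higher level. For (1), let $\mathcal N$ be the number of labels that visit $B_r$ before time $t$. We have $\sum_xP_x(Y\text{ hits $0$ before }t)\leq2t/G_t$, so by Jensen's inequality
\begin{equation}
\label{full}
\P\big(\eta\equiv1\text{ on }B_r\times[0,t]\big)=\E\rho^{\mathcal N}\geq\rho^{2|B_r|t/G_t}.
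\end{equation}
On this event, paths that stay in $B_r$ give $F_t\geq(\gamma-C/r^2)t-C(r)$. Choose $r$ large.

For (2), apply Lemma~\ref{well} with $x=0$ and $\eps=CT^{\beta-1}$. Since $\beta>1-b/2\geq\frac34$, \eqref{Abound} shows that both error terms are $o(T^\beta)$ when $\delta$ is small. So $\E^{0,\eps}F_T\geq\lambda_0T+3T^\beta$ when $C$ is large. As $F_T\leq\gamma T$, the event $\{F_T\geq\lambda_0T+2T^\beta\}$ has $\P^{0,\eps}$-probability at least $1/T$. By the Cauchy-Schwarz inequality and \eqref{L2}, its $\P$-probability is at least
\[
T^{-2}\exp\big(-CT^{2\beta-2+d/2+d\delta}\big).
\]
Since $2-d/2=2\bar\chi$ and $\delta$ is arbitrary, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
The operator $\mathcal Tf(\zeta)=\E_\zeta(e^{pF_t}f(\eta_t))$ is bounded on $L^2(\nu_\rho)$, and it is symmetric by reversibility. Pinning the walk at multiples of $t$, and using the spectral theorem and Jensen's inequality, we get
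\[
\E e^{pF_{2nt}}\geq(1,\mathcal T^{2n}1)\geq(1,\mathcal T1)^{2n}=\big(\E e^{pF_t}\big)^{2n}.
\]
Since $F_{t+s}\geq F_t-2d\kappa s$, it follows that $t^{-1}\log\E e^{pF_t}$ converges to its supremum. By (F2), (F4) and Lemma~\ref{reflection}, every $u_0$ gives the same limit.

Jensen's inequality gives $\lambda_p\geq\lambda_0$. In $d=1,2$, the probability in \eqref{full} is $e^{-o(t)}$, so $\lambda_p=\gamma$. In $d\geq3$, $G_t$ is bounded and $\bar\chi=\frac12$, so Proposition~\ref{mom} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{extinction}]
Given $\eta$, the survival probability is at most $\min\{1,e^{-\mu t}\bar Z_{0,t}(0)\}$. Apply Theorem~\ref{deviations}(1) with $u_0\equiv1$ and $v=(\lambda_0+\mu)/2$ to get the upper bound.

For the lower bound, choose $r$ so large that the population killed outside a fully occupied $B_r$ is a supercritical multitype branching process, and use \eqref{full}.
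\end{proof}

\subsection{Proof of Proposition~\ref{mom} subject to two lemmas}
\label{S6.2}

Extend $\eta$ to negative times. For a block length $\tau$, define the local excess density
\[
h_x(\zeta)=\max_{y\in x+B_{\tau^2}}\big(Q_\tau\zeta(y)-\rho\big)_+.
\]
The first lemma controls a block in terms of the excess density at an earlier time. The second controls the excess density along a fixed sequence of sites.

\begin{lemma}
\label{block}
Let $a\in(\bar\chi,1)$. There are $\tau_0,c_2,C_3>0$ such that, for all $\tau\geq\tau_0$, $0<p\leq c_2\tau^{-a}$, $x$ and $\zeta$,
\[
\E_\zeta\big(\bar Z_{2\tau,3\tau}(x)^p\big)\leq C_3\exp\big\{p\tau\big(\lambda_0+C_3h_x(\zeta)\big)\big\}.
\]
\end{lemma}

\begin{lemma}
\label{excess}
For $\tau\geq2$, $n\geq1$, $\theta>0$ and $x_0,\dots,x_{n-1}\in\Z^d$,
\[
\E\exp\Big\{\theta\sum_{k=0}^{n-1}h_{x_k}(\eta_{k\tau})\Big\}\leq\exp\big\{Cn\log\tau+6n\theta^2G_{n\tau}/\tau\big\}.
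\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{mom}]
Let $\tau_p=(c_2/4p)^{1/a}$. If $\tau_p\leq2\tau_0$ or $t\leq\tau_0$, the claim follows from (F1). Otherwise put $n=\lceil t/\tau_p\rceil$ and $\tau=t/n$, so that $\tau_0\leq\tau\leq\tau_p$.

There are at most $e^{Cn\log\tau}$ sequences $x_0=0,x_1,\dots,x_n$ with $\sum_k\|x_{k+1}-x_k\|\leq C_0t$. By (F2), and since $p\leq1$,
\[
\bar Z_{0,t}(0)^p\leq2\sum_{x_1,\dots,x_n}\ \prod_{k=0}^{n-1}\bar Z_{k\tau,(k+1)\tau}(x_k)^p,
\]
where the sum runs over these sequences. Fix one of them, put $h_k=h_{x_k}(\eta_{(k-2)\tau})$, and write
\[
\bar Z_{k\tau,(k+1)\tau}(x_k)^p=U_k\exp\{p\tau(\lambda_0+C_3h_k)\}.
\]
The variable $U_k$ depends on $\eta$ during $[(k-2)\tau,(k+1)\tau]$. By Lemma~\ref{block}, the mean of $U_k^4$ given the history up to time $(k-2)\tau$ is at most $C_3$. So, within each residue class of $k$ modulo $3$, we have $\E\prod_kU_k^4\leq C^n$.

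Apply H\"older's inequality to the three classes and to $\exp\{C_3p\tau\sum_kh_k\}$, with all exponents equal to $4$. Lemma~\ref{excess} with $\theta=4C_3p\tau$ then gives
\[
\log\E\big(\bar Z_{0,t}(0)^p\big)\leq p\lambda_0t+Cn\log\tau+Cp^2tG_t.
\]
Finally, $n\log\tau\leq\log t+(t/\tau_p)\log\tau_p$. Take $a$ close to $\bar\chi$.
\end{proof}

\subsection{Proof of Lemmas~\ref{block}--\ref{excess}}
\label{S6.3}

\begin{proof}[Proof of Lemma~\ref{block}]
Take $x=0$ and write $h=h_0(\zeta)$. It suffices to show that, for all $z\geq1$,
\begin{equation}
\label{blocktail}
\P_\zeta\big(\log\bar Z_{2\tau,3\tau}(0)>\tau(\lambda_0+Ch)+Cz\tau^a\big)\leq Ce^{-z}.
\end{equation}
Let $\eps$ be given by \eqref{eps} with $N=2\tau$ and $s=\tau$, so that $\eps\tau\leq Cz\tau^a$. Put $\varrho=\rho+h+1/\tau$. If $\varrho+\eps>(1+\rho)/2$, then \eqref{blocktail} follows from (F1). So assume that $\varrho+\eps\leq(1+\rho)/2$, which implies $z\leq\sqrt\tau$.

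\step{1} We make the initial state translation invariant. Restrict $\zeta$ to $B_{\tau^2/2}$, and extend the result periodically with period $\lceil3\tau^2\rceil$ in each direction. Call this $\zeta^*$.

A site lies in at most one periodic copy of $B_{\tau^2}$. The particles of all other copies are at distance at least $\tau^2/2$ from it. Hence $Q_\tau\zeta^*\leq\varrho$ everywhere when $\tau$ is large, and so $Q_r\zeta^*\leq\varrho$ for all $r\geq\tau$.

Start $\eta$ from a uniformly random shift of $\zeta^*$. By \eqref{liggett}, $\E e^{\theta\eta_r(\Lambda)}\leq\exp\{(e^\theta-1)\varrho|\Lambda|\}$ for $r\geq\tau$. Taking $\theta=\eps/4$ gives
\[
\P\big(\eta_r(\Lambda)\geq(\varrho+\eps/2)|\Lambda|\big)\leq e^{-\eps^2|\Lambda|/16}.
\]

\step{2} At time $\tau$, start $\eta'$ from an independent sample of $\nu_{\varrho+\eps}$, and couple it to $\eta$ by Lemma~\ref{sprinkle}. Condition \eqref{cubes} holds by Step 1 and Hoeffding's inequality.

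Now condition on the shift being zero. This multiplies the failure probability by at most $\lceil3\tau^2\rceil^d\leq N^{10d}$, and leaves the law of $\eta'$ unchanged. So, with conditional probability at least $1-e^{-z}$, we have $\eta\leq\eta'$ on $B_{C_0\tau}\times[2\tau,3\tau]$. In that case (F2) gives
\[
\log\bar Z_{2\tau,3\tau}(0)[\eta]\leq1+\log\bar Z_{2\tau,3\tau}(0)[\eta'].
\]
By Lemma~\ref{response}, $\lambda_0(\varrho+\eps)\leq\lambda_0+C(h+1/\tau+\eps)$. So \eqref{uptail}, with $I=[\rho,(1+\rho)/2]$, proves \eqref{blocktail} with $\zeta^*$ in place of $\zeta$.

\step{3} Run the processes started from $\zeta$ and $\zeta^*$ with the same clocks. By \eqref{speed}, the volume of the subset of $B_{C_0\tau}\times[2\tau,3\tau]$ on which they differ has mean at most $e^{-\tau}\leq e^{-z}$. When this volume is at most $1$, the two values of $\log\bar Z_{2\tau,3\tau}(0)$ differ by at most $\gamma+1$. This proves \eqref{blocktail}.
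\end{proof}

\begin{proof}[Proof of Lemma~\ref{excess}]
Put $g=\sum_{i=1}^nq_{i\tau}(0)$. Since $q_s(0)$ decreases in $s$, we have $g\leq G_{n\tau}/\tau$. If $\theta g>\frac14$, the claim follows from $h_x\leq1$. So assume that $\theta g\leq\frac14$.

There are at most $e^{Cn\log\tau}$ choices of a set $\mathcal K\subset\{0,\dots,n-1\}$ and of sites $y_k\in x_k+B_{\tau^2}$, $k\in\mathcal K$. Hence it suffices to show, for each such choice, that
\begin{equation}
\label{linear}
\E\exp\Big\{\theta\sum_{k\in\mathcal K}Q_\tau\eta_{k\tau}(y_k)\Big\}\leq\exp\big\{\rho|\mathcal K|\,\theta(1+6\theta g)\big\}.
\end{equation}
Put $f_k(x)=\exp\{\theta q_\tau(y_k-x)\}-1$. Apply \eqref{liggett} repeatedly, going backwards in time, and then average over $\nu_\rho$. This bounds the left-hand side of \eqref{linear} by $\exp\{\rho\sum_x(w(x)-1)\}$, where
\[
w(x)=E_x\prod_{k\in\mathcal K}\big(1+f_k(Y(k\tau))\big).
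\]
Since $f_k\leq(1+\theta g)\,\theta q_\tau(y_k-\cdot)$, we have
\[
\sum_xf_k(x)\leq\theta(1+\theta g),\qquad\sup_x\sum_{k'\in\mathcal K,\,k'>k}Q_{(k'-k)\tau}f_{k'}(x)\leq2\theta g.
\]
Expanding the product and using the Markov property, we obtain
\[
\sum_x(w(x)-1)\leq|\mathcal K|\,\theta\,\frac{1+\theta g}{1-2\theta g}\leq|\mathcal K|\,\theta(1+6\theta g),
\]
which proves \eqref{linear}.
\end{proof}

\end{document}
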